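\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{A direct proof of the general construction of\\
$q$-analogs of group divisible designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newenvironment{Proof}
{\begin{trivlist}\item[]{{\sc Proof.}}}{\hfill{$\square$}\noindent\end{trivlist}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\maketitle

\begin{abstract}
Buratti, Kiermaier, Kurz, Naki\'{c} and Wassermann obtained an infinite series
of $q$-analogs of group divisible designs from the so-called fat subspaces of
$\GF(q^g)^s$. We give a short, self-contained proof of their theorem.

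The proof counts the ways of completing two given rows to a matrix of full
rank, or of given determinant. In both parts of the theorem, the index of the
design is such a count over $\GF(q^g)$ divided by the corresponding count over
$\GF(q)$.
\end{abstract}

\section{Introduction}

Designs whose blocks are subspaces of a finite vector space have been studied
since the work of Cameron~\cite{Cameron} and Delsarte~\cite{Delsarte} in the
1970s. Group divisible designs were carried over to this setting by Buratti,
Kiermaier, Kurz, Naki\'{c} and Wassermann~\cite{BKKNW}. As usual, subspaces of
dimension $2$ are called \emph{lines}, and a \emph{$(g-1)$-spread} is a set of
$g$-dimensional subspaces which partitions the nonzero vectors.

\begin{definition}[\cite{BKKNW}]
Let $V$ be a $v$-dimensional vector space over $\GF(q)$, let $\cG$ be a
$(g-1)$-spread of $V$ with $\#\cG>1$, and let $\cB$ be a set of
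$k$-dimensional subspaces of $V$, called \emph{blocks}. The triple
$(V,\cG,\cB)$ is a \emph{$(v,g,k,\lambda)_q$-GDD} of \emph{index} $\lambda$ if
\begin{enumerate}
\item a line contained in an element of $\cG$ lies in no block, and
\item every other line lies in exactly $\lambda$ blocks.
\end{enumerate}
\end{definition}

The main construction of that paper, \cite[Theorem~4]{BKKNW}, provides such
designs for all $q$, all $g\ge 2$ and all $3\le k\le v/g$, whenever $g$ divides
$v$. It is related to Itoh's construction of subspace designs~\cite{Itoh}, and
it covers the parameters $(6,2,3,q^2)_q$ found earlier by Etzion and
Hooker~\cite{EH}. Further series were obtained with difference methods by
Buratti and Naki\'{c}~\cite{BN}, and recently with orbit incidence matrices of
$\GL(v/g,q^g)$ by Wu, Zhou and Wang~\cite{WZW}. The latter authors quote the
parameters of the first part of the construction as their Theorem~1.2. They
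attribute them to \cite{BKKNW} and also to a paper of Wang and Zhou, which we
have not seen.

\medskip
The proof in \cite{BKKNW} has four steps. A group which is transitive on the
lines outside the spread is shown to produce designs (Lemma~6 there). The total
number of fat subspaces is computed (Lemma~7). The orbits of the special linear
group on these subspaces are classified by an invariant in
$\GF(q^g)^*/\GF(q)^*$, and shown by a normality argument to have equal length
(Lemma~8). Finally, the index is extracted from a double count of all incident
pairs of lines and blocks.

Here we replace these four steps by a single count at one line. We fix a basis
of the line and count its completions to bases of blocks. The result does not
depend on the line and is the stated index, so the design property and the
value of $\lambda$ are obtained together. No transitivity statement, orbit
length or classification of orbits is needed. The number of orbits comes out as
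a consequence.

Counting subspaces through their ordered bases is the classical way of
computing Gaussian coefficients, and it is used for fat subspaces in
\cite[Lemma~7]{BKKNW}. Determinants are used to describe the orbits in
\cite[Lemma~8]{BKKNW}. Our contribution is the observation that, once the first
two basis vectors and the exact value of the determinant are prescribed, this
count proves the whole theorem.

\section{Preliminaries}

Let $g\ge 2$, $s\ge 3$ and $Q=q^g$. We regard the space $V=\GF(Q)^s$ of row
vectors as a vector space of dimension $gs$ over $\GF(q)$, and the words
\emph{subspace}, \emph{line} and \emph{basis} refer to $\GF(q)$. The
\emph{Desarguesian spread} is
\[
  \cG=\{\GF(Q)\,x : x\in V,\ x\ne 0\}.
\]
Up to isomorphism, every Desarguesian $(g-1)$-spread in dimension $gs$ is of
this form.

For a $k\times s$ matrix $A$ over $\GF(Q)$, let $\langle A\rangle$ be the
$\GF(q)$-span of its rows. Ordered bases are written as the rows of a matrix.

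\begin{definition}[\cite{BKKNW}]
A $k$-dimensional subspace of $V$ is \emph{fat} if it equals $\langle A\rangle$
for a $k\times s$ matrix $A$ of rank $k$ over $\GF(Q)$. We write $\cF_k$ for
the set of these subspaces.
\end{definition}

The ordered bases of such a subspace are the matrices $MA$ with
$M\in\GL(k,q)$, each occurring for exactly one $M$. All of them have rank $k$.
Since a basis of a line in $\langle A\rangle$ extends to a basis of
$\langle A\rangle$, every line in a fat subspace is fat. On the other hand, a
line lies in an element of $\cG$ if and only if it is not fat. Hence, for
$\cB\subseteq\cF_k$, the triple $(V,\cG,\cB)$ is a $(gs,g,k,\lambda)_q$-GDD as
soon as every fat line lies in exactly $\lambda$ members of $\cB$.

A matrix $T\in\SL(s,Q)$ acts on $\cF_k$ by
$\langle A\rangle\mapsto\langle AT\rangle$. In \cite{BKKNW} this group is taken
modulo the scalars from $\GF(q)^*$. These fix every subspace, so the orbits are
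the same.

\section{The general construction}

The following count will be applied with $r=Q$ and with $r=q$.

\begin{lemma}\label{lem:count}
Let $r$ be a prime power and $3\le k\le n$. Two linearly independent vectors of
$\GF(r)^n$ are the first two rows of exactly
\[
  N_r(k,n)=r^{\binom{k}{2}-1}\prod_{i=2}^{k-1}(r^{n-i}-1)
\]
$k\times n$ matrices of rank $k$ over $\GF(r)$. For $k=n$, each determinant
$d\in\GF(r)^*$ is taken by exactly
\[
  D_r(n)=\frac{N_r(n,n)}{r-1}=r^{\binom{n}{2}-1}\prod_{i=2}^{n-2}(r^{i}-1)
\]
of these matrices.
\end{lemma}

\begin{Proof}
For $i=2,\dots,k-1$, row $i+1$ must avoid the span of the first $i$ rows, which
leaves $r^i(r^{n-i}-1)$ choices. As $2+\dots+(k-1)=\binom{k}{2}-1$, the product
is $N_r(k,n)$. For $k=n\ge3$ the last row is not prescribed, and multiplying it
by $c\in\GF(r)^*$ is a bijection from the completions of determinant $d$ to
those of determinant $cd$.
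\end{Proof}

\begin{theorem}[{\cite[Theorem~4]{BKKNW}}]\label{thm:main}
Let $g\ge2$ and $s\ge3$, and let $\cG$ be the Desarguesian $(g-1)$-spread of
$V=\GF(q^g)^s$.
\begin{enumerate}
\item If $3\le k\le s$, then $\cF_k$ is the block set of a
$(gs,g,k,\lambda)_q$-GDD on $(V,\cG)$ of index
\[
  \lambda=q^{(g-1)(\binom{k}{2}-1)}
  \prod_{i=2}^{k-1}\frac{q^{g(s-i)}-1}{q^{k-i}-1}.
\]
\item The group $\SL(s,q^g)$ has $\frac{q^g-1}{q-1}$ orbits on $\cF_s$. If
$1\le\alpha\le\frac{q^g-1}{q-1}$, then any $\alpha$ of them together form the
block set of a $(gs,g,s,\lambda)_q$-GDD on $(V,\cG)$ of index
\[
  \lambda=\alpha\,q^{(g-1)(\binom{s}{2}-1)}
  \prod_{i=2}^{s-2}\frac{q^{gi}-1}{q^{i}-1}.
\]
\end{enumerate}
\end{theorem}

\begin{Proof}
Fix a fat line $L$ with basis $x_1,x_2$, and call a matrix a \emph{completion}
if its first two rows are $x_1,x_2$. If $\langle A\rangle\in\cF_k$ contains
$L$, then $x_1=m_1A$ and $x_2=m_2A$ with unique and linearly independent
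$m_1,m_2\in\GF(q)^k$. So for $M\in\GL(k,q)$,
\begin{equation}\label{eq:rows}
  MA\text{ is a completion}\iff\text{the first two rows of $M$ are }m_1,m_2.
\end{equation}

Part~1: There are $N_Q(k,s)$ completions of size $k\times s$ and rank $k$, and
each spans a member of $\cF_k$ through $L$. By \eqref{eq:rows}, every such
member is spanned by exactly $N_q(k,k)$ of them. Thus $L$ lies in
\[
  N_Q(k,s)\,/\,N_q(k,k)
\]
members of $\cF_k$, which is the stated index.

Part~2: The cosets of $\SL(s,Q)$ in $\GL(s,Q)$ are the sets of matrices of a
fixed determinant. So every orbit on $\cF_s$ has the form
\[
  O_d=\{\langle A\rangle:\det A=d\}
\]
for some $d\in\GF(Q)^*$. There are $D_Q(s)$ completions of determinant $d$, and
each spans a member of $O_d$ through $L$. Write any such member as
$\langle A\rangle$ with $\det A=d$. Then $\det(MA)=d$ means $\det M=1$, so by
\eqref{eq:rows} it is spanned by exactly $D_q(s)$ of these completions. Thus
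$L$ lies in
\[
  D_Q(s)\,/\,D_q(s)
\]
members of each orbit. Distinct orbits are disjoint, so $\alpha$ of them give
$\alpha$ times this number, which is the stated index. Finally, by Part~1 all
orbits together give
\[
  \frac{N_Q(s,s)}{N_q(s,s)}=\frac{Q-1}{q-1}\cdot\frac{D_Q(s)}{D_q(s)}
\]
members through $L$, so there are $\frac{Q-1}{q-1}$ orbits.
\end{Proof}

\begin{example}
Let $s=3$ and let $L$ be spanned by $(1,0,0)$ and $(0,1,0)$. The completions of
determinant $d$ are the $Q^2$ matrices
\[
  \begin{pmatrix}1&0&0\\0&1&0\\a&b&d\end{pmatrix},\qquad a,b\in\GF(Q).
\]
Two of them span the same block precisely when their pairs $(a,b)$ agree modulo
$\GF(q)^2$. So $O_d$ has $Q^2/q^2$ blocks through $L$. For $g=2$ this gives the
parameters $(6,2,3,q^2)_q$ of \cite{EH}.
\end{example}

\begin{remark}
The proof works in the same way with $t$ prescribed rows, $0\le t<k$. It shows
that every fat $t$-dimensional subspace lies in exactly
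\[
  \prod_{i=t}^{k-1}\frac{Q^s-Q^i}{q^k-q^i}
\]
members of $\cF_k$, and that for $k=s$ these are shared equally among the
orbits. For $t=0$ we recover the value of $\#\cF_k$ and the equality of the
orbit lengths, from which the proof in \cite{BKKNW} computes the index.
\end{remark}

\end{document}
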